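# Exact Low-Temperature Profiles of the Momentum Asymmetry in the Nonequilibrium Steady State of Lattice Thermal Conduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the odd part of the momentum distribution functions of an anharmonic chain between two Langevin reservoirs. Its leading term at low temperature is derived rigorously for any ratio of the reservoir temperatures, and is evaluated for long chains. Without an on-site potential, the third-order moment decays as $n^{-2/3}$ from an end and has an explicit macroscopic profile of height $N^{-2/3}$. With an on-site potential of curvature $\mu>0$, it has an explicit bulk value, which out of equilibrium is nonzero exactly when the interaction has a cubic term. A cubic on-site term affects only boundary layers. These decay exponentially for $\mu>4/3$, but have an oscillating $1/n$ tail for $0<\mu<4/3$.

**Keywords:** heat conduction, nonequilibrium steady state, Fermi–Pasta–Ulam chain, Maxwellian distribution, symmetry, boundary layer

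## 1. Introduction

The existence theory of nonequilibrium steady states is well developed. An oscillator chain between two heat reservoirs has a unique steady state under general conditions, the main one being that the interaction grows at least as fast as the on-site potential [1, 2]. Much less is known about the form of this state.

For the harmonic chain the state is Gaussian, with a covariance found by Rieder, Lebowitz and Lieb [3] and by Nakazawa [4]. For anharmonic chains, Rey-Bellet and Thomas [5] described the low-temperature limit at the level of large deviations. Lefevere and Schenkel [6] computed the first correction to the covariance caused by a quartic on-site term, assuming that the state depends regularly on this term. These works do not give the deviation of the momentum distribution from the Maxwellian. Aoki and Kusnezov [7] studied the even part of that deviation numerically.

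The odd part was studied by Ueda and Takesue [8], whose work is the closest to this one. They pointed out that it vanishes for even potentials, and simulated the third-order moments $\langle p_n^3\rangle$ when this symmetry is broken. With an asymmetric interaction the moments appeared throughout the chain, and became nearly constant when an on-site potential was added. With an asymmetric on-site potential they were visible only near the ends. The theoretical explanation was left open, and we know of no later analytic result on these profiles.

In this paper we prove that $\langle p_n^3\rangle=s_n+O(T^3)$ as the mean temperature $T$ tends to zero, where $s_n$ is quadratic in the reservoir temperatures. We then determine $s_n$ for long chains. With $V''(0)=1$ for the interaction $V$ and $\mu=U''(0)$ for the on-site potential $U$, the results are as follows.

| | Interior of the chain | Distance $n$ from an end |
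|---|---|---|
| $\mu=0$ | explicit profile of height $N^{-2/3}$ | $n^{-2/3}$, with explicit constant |
| $0<\mu<4/3$ | constant $\propto V'''(0)(T_L^2-T_R^2)$ | oscillating $1/n$ correction |
| $\mu>4/3$ | constant $\propto V'''(0)(T_L^2-T_R^2)$ | exponentially small correction |

This proves, at low temperature, the distinction between the two kinds of asymmetry found in [8]. The power laws, the constants and the threshold $4/3$ go beyond what was observed there. The limit $T\to0$ is always taken before $N\to\infty$.

Section 2 specifies the models and bounds their energy. Section 3 derives the leading asymmetric deviation. Section 4 determines its profile, and Section 5 discusses the results and their limits.

## 2. Models and heat reservoirs

The Hamiltonian is
$$H=\sum_{j=1}^N\Big[\frac{p_j^2}{2}+U(q_j)\Big]+\sum_{j=0}^N V(q_{j+1}-q_j),\qquad q_0=q_{N+1}=0,$$
with $N\ge2$ and polynomial potentials
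$$U(q)=\frac\mu2q^2+\frac b3q^3+\cdots,\qquad V(q)=\frac12q^2+\frac a3q^3+\cdots .$$
We assume
$$\deg U\le\deg V,\qquad qU'(q)\ge0,\qquad qV'(q)>0\quad(q\ne0).\tag{1}$$
The origin is then the only critical point of $H$, and $\mu=0$ forces $b=0$. The class contains $V=q^2/2+aq^3/3+q^4/4$ with either $U=0$ or $U=q^2/2+bq^3/3+q^4/4$, for $|a|,|b|<2$. Models of both types were simulated in [8].

Langevin reservoirs add the forces $-\gamma p_1+\sqrt{2\gamma T_L}\,\xi_L$ and $-\gamma p_N+\sqrt{2\gamma T_R}\,\xi_R$, where $\gamma>0$ and $\xi_L,\xi_R$ are independent standard white noises. We write
$$T=\frac{T_L+T_R}2,\quad \delta=\frac{T_L-T_R}2,\quad M=N+1,\quad d_j=\min(j,M-j).$$
The observed particle is $n$, and $d=d_n$. The letter $c$ denotes small positive constants.

We need an energy bound that is uniform as $T\to0$. Its proof adapts the Lyapunov and scaling argument of [1, 2].

**Lemma 1.** *Fix $N$. For $T\le1$ a steady state exists, and $\langle e^{H/8T}\rangle$ is bounded uniformly over these temperatures and all steady states.*

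*Proof.* Let $\theta=1/8T$ and $\mathcal D=\gamma\int_0^1(p_1^2+p_N^2)\,dt$. By Itô's formula, $H(1)-H(0)-2\gamma T+\mathcal D$ is the value of a martingale whose quadratic variation is at most $4T\mathcal D$. The exponential supermartingale and the Schwarz inequality give
$$\mathbb E\,e^{\theta(H(1)-H(0))}\le e^{\gamma/4}\big(\mathbb E\,e^{-\theta\mathcal D}\big)^{1/2}.\tag{2}$$

We claim that $\mathcal D/T\to\infty$ in probability along any sequence of temperatures and initial data with $E/T\to\infty$, where $E=H(0)$. We may assume that $E$ converges in $[0,\infty]$. Put $\ell=\deg V$. If the limit is finite or $\ell=2$, measure $q$ and $p$ in units of $E^{1/2}$. Otherwise measure $q,p,t$ in units of $E^{1/\ell},E^{1/2},E^{1/\ell-1/2}$.

Along a subsequence, the rescaled path on $[0,1]$ converges in probability to a noiseless path of initial energy one, for potentials that still satisfy (1). On this path $p_1$ cannot vanish identically. If it did, the equations of motion would make $q_1,q_2,\dots$ constant in turn, and the path would rest at a critical point. Hence, with probability tending to one, $\mathcal D\ge cE$ in the first case and $\mathcal D\ge cE^{1/2+1/\ell}$ in the second. This proves the claim.

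The right side of (2) is therefore at most $1/2$ once $E/T$ exceeds a fixed constant. It follows that $\mathbb E\,e^{\theta H(1)}\le\frac12e^{\theta H(0)}+L$, with $L$ independent of the temperatures. A steady state exists by the Krylov–Bogoliubov argument. Iterating the inequality and applying stationarity to truncations of $e^{\theta H}$ gives $\langle e^{\theta H}\rangle\le2L$. ∎

## 3. Low-temperature deviation from the Maxwellian distribution

Let $K$ be the Hessian of the potential energy at the origin, and let $\mathsf B=\mathrm{diag}(1,0,\dots,0,1)$. Define $g(t)\in\mathbb R^N$ by
$$\ddot g+\gamma\mathsf B\dot g+Kg=0,\qquad g(0)=0,\quad\dot g_j(0)=\delta_{jn},$$
and put $g=0$ for $t<0$. Let $C_j(t)=\langle p_n(t)q_j(0)\rangle_0$ be the stationary correlation of the harmonic chain. With $\nabla f_j=f_{j+1}-f_j$ and zero boundary values, set
$$s_n=-6\int_0^\infty F\,dt,\qquad F=a\sum_{j=0}^N\nabla\dot g_j\,(\nabla C_j)^2+b\sum_{j=1}^N\dot g_jC_j^2 .\tag{3}$$

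**Theorem 1.** *Fix $N$ and $T_L/T_R$, and let $T\to0$. Then $\langle p_n^3\rangle=s_n+O(T^3)$. More generally, for every odd polynomial $f$,*
$$\big\langle f(p_n/\sqrt T)\big\rangle=\frac{s_n}{6T_n^3}\int f(p/\sqrt T)\,(p^3-3T_np)\,P_{\rm M}(p;T_n)\,dp+O(T^{3/2}),$$
*where $P_{\rm M}(\cdot\,;T_n)$ is the Maxwellian at $T_n=\langle p_n^2\rangle$.*

*Proof.* In the variable $x=(q,p)/\sqrt T$, the generator is a finite sum $L_0+T^{1/2}L_1+TL_2+\cdots$. Here $L_0$ is the harmonic generator, with drift matrix $A$ and stationary covariance $\Sigma$. Also $L_1=\mathcal N(x)\cdot\partial_x$, where $\mathcal N$ is the quadratic force.

The eigenvalues of $A$ have negative real parts, by the argument used in Lemma 1. Every polynomial can therefore be written as $f=\langle f\rangle_0-L_0f_1$, with a polynomial $f_1$ of the same parity. Stationarity gives
$$\langle f\rangle=\langle f\rangle_0+\sum_{l\ge1}T^{l/2}\langle L_lf_1\rangle .$$
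All moments of $x$ are bounded by Lemma 1, so iteration gives an asymptotic expansion in $T^{1/2}$. Since $L_l$ multiplies the parity by $(-1)^l$, only odd powers occur for odd $f$.

As a formal power series in $\xi$, write
$$\langle e^{\xi\cdot x}\rangle=e^{\xi\cdot\Sigma\xi/2}\big(1+T^{1/2}\mathcal K(\xi)+\cdots\big).$$
Stationarity at order $T^{1/2}$ reads
$$A^{\mathsf T}\xi\cdot\partial_\xi\mathcal K+\xi\cdot\big(\mathcal N(\Sigma\xi)+\langle\mathcal N\rangle_0\big)=0 .$$
Thus $\mathcal K$ is the integral of the second term along $\xi(t)=e^{tA^{\mathsf T}}\xi$, $t>0$.

Take $\xi$ to be $\theta$ times the unit vector of $p_n$. Then $\xi(t)=\theta(-Kg,\dot g)$, and the position part of $\Sigma\xi(t)$ is $\theta C(t)/T$. The term linear in $\theta$ vanishes because $\int\dot g\,dt=0$. Hence $\mathcal K=\theta^3s_n/6T^2$, which is the assertion. ∎

The odd part thus has the same shape at every site, and only its amplitude $s_n$ remains to be found. From now on $T$ and $\delta$ are fixed parameters in (3), and implied constants are independent of $n$ and $N$. We collect the required facts about the harmonic chain.

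Let $2\cosh\alpha=2+\mu+\gamma^{-2}$ with $\alpha>0$, and $\varphi_j=\sinh((N-j)\alpha)/\sinh(N\alpha)$. The covariance of [3, 4], in the form stated in [6, Sec. 4], is
$$\langle q_jq_l\rangle_0=T(K^{-1})_{jl}+\delta\mathsf H_{jl},\qquad \langle q_jp_l\rangle_0=Z_{jl},$$
$$\mathsf H_{jl}=\varphi_{j+l-1},\qquad Z_{jl}=(\delta/\gamma)\,\mathrm{sgn}(l-j)\,\varphi_{|l-j|}.$$
For $t>0$ it gives
$$C=-Tg+Z\dot g-\delta\mathsf HKg.\tag{4}$$

Write $\hat f(\omega)=\int e^{i\omega t}f\,dt$, $\lambda=-i\omega$ and $\eta=\gamma\lambda$. Then $\hat g_j=G_{jn}$, where $G=(K+\lambda^2+\eta\mathsf B)^{-1}$. Let $z=e^{ik}$ be the root of $z+z^{-1}=2+\mu-\omega^2$ with $|z|<1$ for $\operatorname{Im}\omega>0$, extended continuously to real $\omega$. In the *band* $\mu\le\omega^2\le\mu+4$, the wave number $k\in[-\pi,\pi]$ is real, odd and increasing. Outside the band, $z$ is real and $|z|<1$. Put
$$S_j=\frac{\sin jk}{\sin k},\quad\psi_j=S_j+\eta S_{j-1},\quad r=\frac{1+\eta/z}{1+\eta z},\quad R=rz^M,\quad\rho=\frac{1+2\eta\cos k+\eta^2}{1-\eta^2}.$$
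The friction is equivalent to the fictitious boundary values $\hat g_0=-\eta\hat g_1$ and $\hat g_M=-\eta\hat g_N$. Solving the recurrence gives
$$\hat g_1=\frac{z^n-Rz^{M-n}}{(1+\eta z)(1-R^2)},\qquad\hat g_j=\psi_j\hat g_1-\mathbf 1_{j>n}S_{j-n}.\tag{5}$$
Replacing $n$ by $M-n$ in $\hat g_1$ gives $\hat g_N$. In the band, $1-|r|^2\asymp\omega\sin k$.

**Lemma 2.**

(a) *Outside the band, $|\hat g_j|\lesssim d_j|z|^{|j-n|+1}$.*

(b) *We have $\|g_1\|_2^2+\|g_N\|_2^2\lesssim\min(d,1/\mu)$. If $\mu>0$, then $g_j$ and $\dot g_j$ are $O(1)$ in $L^\infty$ and $O(d_j)$ in $L^2$.*

(c) *Let $m(\omega)$ be smooth and of polynomial growth. If $\mu>0$, the inverse transform of $m\hat g_1$ tends to zero as $n\to\infty$, uniformly in $t$ and $N$. If $\mu\ge0$ and $n$ is fixed, the inverse transforms of $m\hat g_N$ and $m\,[\hat g_1-z^n/(1+\eta z)]$ tend to zero uniformly as $N\to\infty$.*

*Proof.* (a) For real $z$ we have $|r|\le z^{-2}$ and $|1-rz^2|\le1-z^2$. Hence
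$$|1-rz^{2(M-n)}|\le2(1-z^{2N-2})\le2|1-R^2|,$$
and $|\hat g_1|\le2|z|^n$. Now use $|\psi_j|\lesssim j|z|^{1-j}$, the symmetry of $G$, and reflection of the chain.

(b) The harmonic Gibbs state gives $2\gamma\int(g_1^2+g_N^2)\,dt=(K^{-1})_{nn}\le\min(d,1/\mu)$. The $L^\infty$ bound holds because the energy of $g$ does not increase. The $L^2$ bound follows from (a), from $|\hat g_j|\lesssim j(1+|\hat g_1|)$ in the band, and from reflection.

(c) Remove $\epsilon$-neighborhoods of the band edges, of $0$, and of the finitely many zeros of $k''$. By (b) they contribute $O(\sqrt\epsilon)$. The remaining part outside the band is exponentially small. In the remaining part of the band, the geometric series for $(1-R^2)^{-1}$ converges uniformly. Each relevant term has a phase $Lk(\omega)-\omega t$ with $L\to\infty$, and tends to zero uniformly in $t$ by van der Corput's lemma [9, Ch. VIII]. ∎

Time integrals of triple products become integrals over the plane $\omega_1+\omega_2+\omega_3=0$, with measure $d\boldsymbol\omega=d\omega_1d\omega_2/(2\pi)^2$. A subscript $i$ on $\lambda,\eta,z,k,r,R,\rho$ means evaluation at $\omega_i$. Let $\mathcal T$ be the set where all three frequencies lie in the band.

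**Lemma 3.** *Let $0\le\mu<4/3$. Suppose that $\beta$ is smooth, has polynomial growth, and vanishes near the critical points of $k_1+k_2+k_3$ in the interior of $\mathcal T$. Then*
$$\int\beta\prod_i\frac{z_i^n}{1+\eta_iz_i}\,d\boldsymbol\omega=o(1/n).$$

*Proof.* The complement of a neighborhood of $\mathcal T$ contributes an exponentially small amount. Near each point of $\mathcal T$ we integrate by parts once. This is immediate at interior points.

At a boundary point, some $\omega_i$ is at a band edge $\omega_{\rm e}$, and some $\omega_j$ is not, because $\mu\ne4/3$. For $\mu=0$ the edges are only $\pm2$, since $k$ is analytic at zero. Vary $\omega_i$ and $\omega_j$ with the third frequency fixed. The functions $1/(k_i'-k_j')$ and $z_i$ are continuous across the edge, and their derivatives are $O(|\omega_i-\omega_{\rm e}|^{-1/2})$.

The result is $1/n$ times the integral of $(z_1z_2z_3)^n$ against a fixed $L^1$ function. This integral tends to zero, by dominated convergence outside $\mathcal T$ and by the Riemann–Lebesgue lemma inside. ∎

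## 4. Profiles of the asymmetric deviation

We begin with an asymmetric interaction and $\mu=0$, which includes the Fermi–Pasta–Ulam (FPU) chain. Write $s_n^\infty=\lim_{N\to\infty}s_n$ at fixed $n$.

**Theorem 2.** *Let $\mu=0$ and*
$$s_*=-\frac{6\,\Gamma(1/3)^2}{\pi^2}\,a\gamma\,(T_L^2-T_R^2).$$

(i) *The limit $s_n^\infty$ exists for $n\ge3$, and $n^{2/3}s_n^\infty\to s_*$ as $n\to\infty$.*

(ii) *For every $h\in C_c^\infty(0,1)$,*
$$\lim_{N\to\infty}\frac1M\sum_nh(n/M)\,M^{2/3}s_n=s_*\int_0^1h(x)\Theta(x)\,dx,$$
*where*
$$\Theta(x)=\sum_{m=0}^\infty(-1)^m\big[(m+x)^{-2/3}+(m+1-x)^{-2/3}\big]>0 .$$

The proof rests on the fact that the sum over bonds in (3) telescopes. Let $\sum_{\rm cyc}$ run over the three cyclic permutations of $1,2,3$, and put
$$\Pi_\pm=\prod_i\hat g_1(\omega_i)\pm\prod_i\hat g_N(\omega_i),$$
$$\beta_+=\frac{2\gamma}3\sum_{\rm cyc}\rho_1(2-\eta_1+\lambda_1^2),\qquad\beta_-=\beta_+-\frac{2\gamma}3\sum_{\rm cyc}\rho_2\rho_3(2+\eta_1+\lambda_1^2).$$
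Since $\rho=e^{2\eta}+O(\omega^3)$, both cyclic sums equal $6+(1+2\gamma^2)\sum\lambda_i^2+O(|\boldsymbol\omega|^3)$. Therefore
$$\beta_+(0)=4\gamma,\qquad\beta_-=O(|\boldsymbol\omega|^3).\tag{6}$$

**Lemma 4.** *For $\mu=0$ and $d\ge3$,*
$$s_n=-6a\int\big(T\delta\,\beta_+\Pi_++\delta^2\beta_-\Pi_-\big)\,d\boldsymbol\omega+O(e^{-cd}).\tag{7}$$

*Proof.* Let $X_j(t)=\langle q_n(t)q_j(0)\rangle_0$ for $t\in\mathbb R$, so that $C_j=\dot X_j$. Solving the linear Langevin equation gives
$$\hat X_j=2\gamma\big(T_L\hat g_1\overline{G_{j1}}+T_R\hat g_N\overline{G_{jN}}\big).$$
Thus $\hat C$ is the unique solution of
$$f_{j+1}-2f_j+f_{j-1}=\lambda^2f_j\qquad(1\le j\le N)\tag{8}$$
with the fictitious boundary values $f_0=\eta(f_1+2T_L\hat g_1)$ and $f_M=\eta(f_N+2T_R\hat g_N)$. This solution is
$$\hat C_j=-T(G_{jn}-\overline{G_{jn}})+\frac{\delta\eta}{1-\eta^2}\big(G_{j+1,n}-G_{j-1,n}+\overline{G_{j,n+1}}-\overline{G_{j,n-1}}\big),\tag{9}$$
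where $G$ is continued beyond the ends by its fictitious values and (8). Indeed, the sources at $n$ and $n\pm1$ cancel. The left boundary condition follows from
$$G_{2n}-G_{0n}=2(\cos k+\eta)\hat g_1,\qquad G_{1n}-G_{-1,n}=2(1+\eta\cos k)\hat g_1,$$
and the right one follows by reflection.

Now let $f^i$ solve (8) with $\lambda=\lambda_i$, where $\sum\lambda_i=0$. Put $e^i_j=f^i_j-f^i_{j-1}$ and
$$W_j=2f^1_jf^2_jf^3_j+\sum_{\rm cyc}\Big(\frac{2f^1_je^2_je^3_j}{\lambda_2\lambda_3}-e^1_jf^2_jf^3_j\Big).$$
Because $\sum\lambda_i=0$, this expression is unchanged if every $e_j$ is replaced by $f_j-f_{j+1}=-e_j-\lambda^2f_j$. Using this second form for $W_j$ and the first for $W_{j+1}$, we obtain
$$W_j-W_{j+1}=\nabla f^1_j\,\nabla f^2_j\,\nabla f^3_j .$$

Apply this to $f^1=\lambda\hat g$ and $f^2=f^3=\hat C$. At $j=n$ the two forms differ, because $f^1$ has a source there. Up to sign, the difference is
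$$2f_n^2e_n^3/\lambda_3+2f_n^3e_n^2/\lambda_2+(\lambda_2+\lambda_3)f_n^2f_n^3 .$$
After integration over $\omega_2$ and $\omega_3$, every term contains the factor $C_n(0)=\langle p_nq_n\rangle_0=0$. So only the two ends contribute, and $\int F\,dt=a(I_L-I_R)$.

The term $I_L$ comes from $W_1$ and from the bond $j=0$, which adds $f^1_1f^2_1f^3_1$. Drop the site index $1$ and put $E=C+2T_Lg$. In the time variable,
$$I_L=\int_0^\infty\big[-\gamma\ddot gC^2+2\gamma\dot gC\dot E+2\dot g(X-\gamma E)^2+4C(g+\gamma\dot g)(X-\gamma E)\big]dt .$$
Let $Y=C+T_Lg$, and note that $g(0)=\dot g(0)=0$ at this site. After the third term is integrated by parts, the last two combine to $4\gamma(X-\gamma E)\frac{d}{dt}(gY)$. Further integrations by parts give
$$\begin{aligned}I_L&=4\gamma\int_0^\infty\big[\dot gC\dot Y-gY(C-\gamma\dot E)\big]dt\\&=2\gamma\int_0^\infty\big[T_Lg^2(2Y-\gamma\dot Y+\ddot Y)-Y^2(2g+\gamma\dot g+\ddot g)\big]dt.\end{aligned}\tag{10}$$

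By (9), $\hat Y$ is $\delta\rho\hat g_1$ plus the conjugated terms. The only pole of the latter in $\operatorname{Re}\lambda\le0$ is at $-1/\gamma$, so for $t>0$ they contribute a multiple of $e^{-t/\gamma}$. Its coefficient is $O(e^{-cn})$, because $G_{1,n\pm1}$ at $\lambda=1/\gamma$ is of this size. The other factors in (10) are bounded, by the energy bound for $g$ and its derivatives.

We may therefore substitute $\hat Y=\delta\rho\hat g_1$ in (10) and symmetrize. The term $I_R$ is obtained by the replacements $g_1\to g_N$ and $\delta\to-\delta$. This gives (7). ∎

We also need one integral. On the plane $\zeta_1+\zeta_2+\zeta_3=0$, let $u_0=\zeta_1\zeta_2\zeta_3/8$. The region $|\zeta_1\zeta_2\zeta_3|\le1$ has the finite area $3B(\frac13,\frac13)$ with respect to $d\zeta_1d\zeta_2$ [10]. This is seen by putting $(\zeta_1,\zeta_2)=(st,s(1-t))$ in one of its six sectors. The area is thus distributed in $u_0$ with density $\nu(u)=4B(\frac13,\frac13)|u|^{-1/3}$, and
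$$\int\nu(u)e^{ixu}\,du=4\Gamma(1/3)^2x^{-2/3}\qquad(x>0).\tag{11}$$

*Proof of Theorem 2(i).* By Lemma 2 we may pass to the limit in (10), estimating one factor in $L^\infty$ and two in $L^2$. The coefficient of $e^{-t/\gamma}$ also converges. In (7), both $\Pi_\pm$ are then replaced by $\prod z_i^n/(1+\eta_iz_i)$.

Here $k=2\arcsin(\omega/2)$. A critical point of $\sum k_i$ has $|\omega_1|=|\omega_2|=|\omega_3|$, so it is the origin. By Lemma 3, only a neighborhood of the origin matters. There
$$\sum k_i=\tfrac18\omega_1\omega_2\omega_3\big(1+O(|\boldsymbol\omega|^2)\big),\tag{12}$$
with an analytic last factor. A radial change of variables, with Jacobian one at the origin, makes the phase exactly $u_0$.

The integral becomes $\int e^{inu}\nu(u)m(u)\,du$, where $m$ has compact support and $um'$ is bounded. By (6), $m(u)\to4\gamma T\delta$ as $u\to0$. The part $|u|>L/n$ is $O(L^{-1/3}n^{-2/3})$, by an integration by parts. Hence (11) gives
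$$n^{2/3}s_n^\infty\to-6a\cdot4\gamma T\delta\cdot\frac{4\Gamma(1/3)^2}{(2\pi)^2}=s_* .\qquad∎$$

*Proof of Theorem 2(ii).* All reflections between the ends now contribute. Denote the average $M^{-1}\sum_nh(n/M)(\cdot)$ by $\mathrm{Av}$. For $|\operatorname{Im}\theta|\lesssim1/M$, the quantity $\mathrm{Av}\,e^{in\theta}$ decays faster than any power of $M\operatorname{dist}(\theta,2\pi\mathbb Z)$. Put $\epsilon=1/100$.

*Step 1: reduction to low frequencies.* We claim that a weight $\beta$ of fixed polynomial growth, with $|\beta|\le L|\boldsymbol\omega|^3$ on $\mathcal T$ and $L\ge1$, satisfies
$$\mathrm{Av}\int\beta\,\Pi_\pm\,d\boldsymbol\omega=O(LM^{-1+2\epsilon}).\tag{13}$$
By Lemma 2(a), the parts of $\hat g_1$ and $\hat g_N$ outside the band have $L^1$ norm $O(M^{-2})$, even with polynomial weights. By Lemma 2(b), the complement of $\mathcal T$ then contributes $O(M^{-1})$.

On $\mathcal T$, label the frequencies so that $|\omega_3|=|\omega_1|+|\omega_2|$, and put $P=|\omega_1\omega_2\omega_3|/8$. The Taylor coefficients of $k$ are nonnegative, so $|k_3|-|k_1|-|k_2|\ge P$. All four numbers $|k_3|\pm|k_1|\pm|k_2|$ therefore lie in $[P,2\pi-P]$. By (5) and $|1-R^2|\gtrsim\omega\sin k$, averaging makes the region $P>M^{-1+\epsilon}$ negligible.

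For the remaining region, (5) gives $|\hat g_1|\lesssim1$ for $|\omega|\le1/M$, and
$$|\hat g_1|\lesssim\big(|\sin\arg R|+\omega^2\big)^{-1}\qquad(1/M\le|\omega|\le1).$$
Since $(\arg R)'\asymp M$, we can integrate period by period. Using Lemma 2(b) and $2\gamma\|\dot g_1\|_2^2\le1$ for the higher frequencies, we find for $1/M\le\sigma\le1$
$$\int_{|\omega|\le\sigma}|\hat g_1|\,d\omega\lesssim\sigma\log M,\qquad\int_{|\omega|\ge\sigma}|\hat g_1|^2\,d\omega\lesssim\sigma^{-1}.$$
The same holds for $\hat g_N$. In a dyadic shell $|\boldsymbol\omega|\asymp\sigma$, two frequencies are of order $\sigma$ and the third is $O(M^{-1+\epsilon}\sigma^{-2})$. The shell contributes at most a constant times
$$L\sigma^3\cdot M^{-1+\epsilon}\sigma^{-2}\log M\cdot\sigma^{-1}.$$
Summing over $O(\log M)$ shells proves (13).

By (6) and (13), the $\delta^2$ term of (7) is negligible. In the other term we may insert the factor $\chi=\exp[-M^{2/5}(\sum\omega_i^2)^2]$. Indeed, $|1-\chi|\lesssim M^{3/10}|\boldsymbol\omega|^3$, so the error is $O(M^{-0.68})=o(M^{-2/3})$. We may then restrict the integral to $|\boldsymbol\omega|\le M^{-1/20}$.

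*Step 2: summation of the reflections.* Define
$$\mathbf g=(1+\eta z)(\hat g_1,\hat g_N),\qquad\mathbf y=(z^n,z^{M-n}),\qquad\mathbf v=\mathbf g-\mathbf y.$$
By (5), $\mathbf v=-RJ\mathbf g$, where $J$ exchanges the two components. Let $[\mathbf a,\mathbf b,\mathbf c]=a_1b_1c_1+a_2b_2c_2$, with the three arguments taken at $\omega_1,\omega_2,\omega_3$. With $\mathcal R=R_1R_2R_3$, we have $[\mathbf v,\mathbf v,\mathbf v]=-\mathcal R[\mathbf g,\mathbf g,\mathbf g]$. Under a symmetric integral we may thus replace $[\mathbf g,\mathbf g,\mathbf g]$ by
$$\frac{[\mathbf y,\mathbf y,\mathbf y]+3[\mathbf v,\mathbf y,\mathbf y]+3[\mathbf v,\mathbf v,\mathbf y]}{1+\mathcal R}.$$

Shift the contour to $\boldsymbol\omega=\boldsymbol\xi+i(c/M)(1,1,-2)$, with $\boldsymbol\xi$ real and $c$ small. We check that no pole is crossed. We have $\log r=-2\gamma\omega^2+O(\omega^3)$. Together with (12), this gives throughout the shift
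$$|\mathcal R|\le e^{-\gamma|\boldsymbol\xi|^2}\quad(|\boldsymbol\xi|\ge1/M),\qquad\mathcal R=1+O(M^{-2})\quad(|\boldsymbol\xi|\le1/M).$$
The vector $\mathbf v$ is analytic in the upper half-plane, and by (5) it is $O(M^2)$ in the region swept out. The rim of the region is negligible because of $\chi$.

On the new contour $|R_1|,|R_2|\le e^{-c/2}$. Hence $\mathbf v=\sum_{l\ge1}(-RJ)^l\mathbf y$ converges geometrically, uniformly in $M$. Each resulting term contains three factors, each equal to $z_i^n$ or $z_i^{M-n}$.

Suppose that the factors are not all of one type, and that factor $i$ differs from the other two. By (12), averaging restricts the term to $|\xi_i|\le M^{-1+\epsilon}$. There $\mathcal R=1+o(1)$, so all such terms together contribute $O(M^{-1+\epsilon})$.

For the other terms, Poisson summation replaces the average by an integral. They become
$$I_l=\int\frac{\beta\,w(\Phi)\,R_1^{l_1}R_2^{l_2}}{1+\mathcal R}\,d\boldsymbol\omega,\qquad l_1,l_2\text{ even},$$
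where
$$\beta=\frac{\chi\beta_+}{\prod(1+\eta_iz_i)},\qquad\Phi=M\sum k_i,\qquad w(u)=\int h(x)\big(e^{iux}+e^{iu(1-x)}\big)dx.$$
The coefficient of $I_0$ is one, and the other coefficients are at most three.

*Step 3: localization.* Put $\boldsymbol\xi=M^{-1/3}\boldsymbol\zeta$, which extracts the factor $M^{-2/3}$. The estimates below refer to the remaining integral over $\boldsymbol\zeta$. Write $\mathcal R=e^{iu-\tau}$ with $u,\tau$ real, and fix a small $\kappa>0$.

First consider $|\boldsymbol\zeta|>M^\kappa$. There $\tau\ge1/M$, and $\Phi=u+O(1)$ gives $|w(\Phi)|\lesssim(1+u^2)^{-1}$. In the sector $|\zeta_1|\le|\zeta_2|\le|\zeta_3|$ we have $|\partial u/\partial\zeta_1|\asymp\zeta_2^2$ at fixed $\zeta_2$, and the other sectors are alike. This region contributes at most a constant times
$$\int_{cM^\kappa}^\infty\frac{d\zeta_2}{\zeta_2^2}\int\frac{du}{(1+u^2)(|1+e^{iu}|+M^{-1})}\lesssim M^{-\kappa}\log M .$$

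For $|\boldsymbol\zeta|\le M^\kappa$, the functions $u-u_0$, $\Phi-u_0$ and $\tau$ are $O(M^{-2/3+O(\kappa)})$, together with their first three derivatives. The part with $|u_0|\le M^{-\kappa}$ has area $O(M^{-2\kappa/3})$, and $|1+\mathcal R|\ge1$ on it. It is therefore negligible as well.

Using smooth cutoffs, we are left with the region
$$\Omega=\{|\boldsymbol\zeta|\lesssim M^\kappa,\ |u_0|\gtrsim M^{-\kappa}\}.$$
On $\Omega$ we have $|\partial u|\asymp|\boldsymbol\zeta|^2$, $\tau\ge1/M$ and $|\partial\tau|\le M^{O(\kappa)}\tau$, where $\partial$ is the gradient.

*Step 4: the terms with $l\ne0$.* By Euler's identity, a level curve of $u_0$ has curvature $\frac32|u_0\det\mathrm{Hess}\,u_0|/|\partial u_0|^3$. Also $|\det\mathrm{Hess}\,u_0|\asymp|\boldsymbol\zeta|^2$. The level curves of $u$ in $\Omega$ thus have curvature at least $M^{-O(\kappa)}$.

Along such a curve, the integrand is $\exp[iM^{2/3}(l_1\zeta_1+l_2\zeta_2)]$ times an amplitude. The size and variation of the amplitude are at most
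$$M^{O(\kappa)}e^{-c(l_1+l_2)}\big(|1+e^{iu}|+M^{-1}\big)^{-1}.$$
Van der Corput's lemma gains a factor $M^{-1/3+O(\kappa)}$. Integrating over $u$ and summing over $l\neq0$ gives $O(M^{-1/3+O(\kappa)})=o(1)$.

*Step 5: the term $l=0$.* Expand $(1+\mathcal R)^{-1}=\sum_m(-\mathcal R)^m$ on $\Omega$. Two integrations by parts in the direction of $\partial u$, with complex phase $iu-\tau$, bound the $m$th term by $M^{O(\kappa)}m^{-2}$. We may therefore stop the sum at $m=M^{1/10}$. For small $\kappa$ we may then replace $\mathcal R,\Phi,\beta$ by $e^{iu_0},u_0,4\gamma$, with error $o(1)$.

The truncated sum is $O((|1+e^{iu_0}|+M^{-1})^{-1})$, so the bounds of Step 3 allow us to remove the cutoff. By (11),
$$M^{2/3}I_0\to\frac{4\gamma}{(2\pi)^2}\sum_{m\ge0}(-1)^m\int\nu(u)w(u)e^{imu}du=\frac{4\gamma\,\Gamma(1/3)^2}{\pi^2}\int h\Theta\,dx .$$
Multiplication by $-6aT\delta$ completes the proof. ∎

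We next add an on-site potential with $\mu>0$, and allow both cubic terms. Let $\omega(k)=(\mu+4\sin^2(k/2))^{1/2}$.

**Theorem 3.** *Let $\mu>0$. As $d\to\infty$, $s_n$ converges uniformly in $N$ to*
$$s_{\rm b}=-12a\gamma(T_L^2-T_R^2)\iint_{[-\pi,\pi]^2}\frac{\omega(k_1)^2\sin k_1}{1+\gamma^2\omega(k_1)^2}\,\frac{\sum_i\sin k_i}{D}\,\frac{dk_1dk_2}{(2\pi)^2},\tag{14}$$
*where $k_3=-k_1-k_2$ and*
$$D=3\mu^2+8\mu\sum_i\sin^2\frac{k_i}2+4\Big(\sum_i\sin k_i\Big)^2 .$$
*The integral is strictly positive for all $\mu,\gamma>0$. In particular, $s_{\rm b}$ is independent of $b$, and it vanishes only if $a=0$ or $T_L=T_R$.*

*Proof.* We remove the cubic form $F$ by a normal form. This standard device relies on the absence of three-phonon resonances; see [11, 12] for these ideas in oscillator chains.

Let $\Omega_i=\pm\omega(k_i)$, with $\sum k_i=0$. Direct expansion gives
$$D=2\sum_{i<j}\Omega_i^2\Omega_j^2-\sum_i\Omega_i^4=-\prod_{\pm,\pm}(\Omega_1\pm\Omega_2\pm\Omega_3).$$
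Since $D\ge3\mu^2$, the sum $\sum\Omega_i$ never vanishes.

On the infinite chain, define a cubic form $F_\infty(g,\dot g)$ by (3) with $C=-Tg+Z_\infty\dot g$. Here $Z_\infty$ is $Z$ with $\varphi_j$ replaced by $e^{-\alpha j}$. Its symbol is $i\delta\sigma(k)$, where
$$\sigma(k)=\frac{2\gamma\sin k}{1+\gamma^2\omega(k)^2}.$$
Expand $F_\infty$ in the modes $e^{ikj+i\Omega t}$, and divide each term by $-i\sum\Omega_i$. This defines a translation-invariant cubic form $\Psi$, with $\dot\Psi=-F_\infty$ under the free motion. Its Fourier kernels are analytic on the torus. Its coefficients therefore decay exponentially in the distances between the three sites.

Extend the solution $g$ of the finite chain by zero. It obeys the free equation, with extra forces on the sites $0,1,N,M$ that are linear in the end variables. By (4), $F-F_\infty$ is also concentrated near the ends. Thus $F+\dot\Psi=\mathcal B$, where $\mathcal B$ is a cubic form in $(g,\dot g)$ whose coefficient at the sites $j_1,j_2,j_3$ is $O(e^{-c(d_{j_1}+d_{j_2}+d_{j_3})})$. Consequently
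$$s_n=-6\Psi|_{t=0}-6\int_0^\infty\mathcal B\,dt.\tag{15}$$
In each monomial of $\mathcal B$, estimate one factor in $L^\infty$ and two in $L^2$. Lemma 2(b),(c) and dominated convergence show that the last integral tends to zero as $d\to\infty$, uniformly in $N$.

It remains to evaluate $\Psi|_{t=0}$. The mode amplitudes of $g$, $\dot g$ and $C$ are $1/2i\Omega$, $1/2$ and $-(T+\delta\Omega\sigma)/2i\Omega$. Also $\prod(e^{ik_i}-1)=2i\sum\sin k_i$. Hence
$$\Psi|_{t=0}=\iint\frac{b+2ia\sum\sin k_i}{24i}\sum_{\rm signs}\frac{\sum_{\rm cyc}\Omega_1(T+\delta\Omega_2\sigma_2)(T+\delta\Omega_3\sigma_3)}{\Omega_1\Omega_2\Omega_3\sum\Omega_i}\,\frac{dk_1dk_2}{(2\pi)^2}.$$
The $T^2$ and $\delta^2$ terms cancel in the sum over the eight signs. Since
$$\sum_{\rm signs}\frac1{\Omega_1\Omega_2\Omega_3\sum\Omega_i}=-\frac{16}D,$$
the remaining sum is $16T\delta\sum_i\omega(k_i)^2\sigma_i/D$. This is odd in the wave numbers, so the $b$ term integrates to zero. The $a$ term gives (14).

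For the sign, fix $k_1\in(0,\pi)$ and write
$$k_{2,3}=-k_1/2\pm y,\qquad\mathsf s=\sin(k_1/2),\qquad\mathsf c=\cos(k_1/2),\qquad x=\mathsf c-\cos y.$$
Then $\sum\sin k_i=2\mathsf sx$ and
$$D=3\mu^2+16\mu\mathsf s^2+8\mu\mathsf cx+16\mathsf s^2x^2 .$$
Let $D_0$ and $D_\pi$ be the values of $D$ at $y=0$ and $y=\pi$. With $t=\tan(y/2)$,
$$\int_0^\pi\frac xD\,dy=2\int_0^\infty\frac{(1+\mathsf c)t^2-(1-\mathsf c)}{D_0+D't^2+D_\pi t^4}\,dt,$$
where $D'$ is a constant and the denominator is positive. The substitution $t\to\sqrt{D_0/D_\pi}/t$ shows that this has the sign of $(1+\mathsf c)/\sqrt{D_\pi}-(1-\mathsf c)/\sqrt{D_0}$. That number is positive, because
$$\frac{D_0}{(1-\mathsf c)^2}-\frac{D_\pi}{(1+\mathsf c)^2}=\frac{12\mu\,\mathsf c\,\omega(k_1)^2}{\mathsf s^4}>0 .$$
Negative $k_1$ contribute equally to (14). ∎

We now consider an asymmetric on-site potential. For $a=0$, Theorem 3 shows that its effect vanishes away from the ends, uniformly in $N$. The rate depends on whether the band contains a frequency together with its double.

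**Theorem 4.**

(i) *If $\mu>4/3$, then $s_n=s_{\rm b}+O(e^{-cd})$, uniformly in $N$.*

(ii) *Let $0<\mu<4/3$, $\omega_*=[\mu(\mu+4)/4]^{1/4}$ and $\vartheta=2k(\omega_*)-k(2\omega_*)$. Then $-\pi<\vartheta<0$, and there is a complex constant $A_*$ such that*
$$s_n^\infty=s_{\rm b}+\frac{\operatorname{Re}(A_*e^{in\vartheta})}n+o(1/n).$$
*If $a=0$, $b\ne0$ and $T_L>T_R$, then $A_*\ne0$ for all but finitely many $\gamma$.*

*Proof.* (i) Here $2\sqrt\mu>\sqrt{\mu+4}$. Every triple with $\sum\omega_i=0$ thus has a member at a fixed distance from the band. In (15), the monomials with some $d_j>d/2$ contribute $O(e^{-cd})$, because of their coefficients. Write the others as frequency integrals. By Lemma 2(a), the factor away from the band has $L^1$ norm $O(e^{-cd})$. The other two factors are estimated in $L^2$.

(ii) By Lemma 2(c), we may let $N\to\infty$ in (15). The form $\mathcal B$ becomes that of the half-infinite chain, and $\hat g_j=\psi_jz^n/(1+\eta z)$ for $j\le n$. As in (i), we may insert a smooth cutoff to a small neighborhood of $\mathcal T$. On this neighborhood the decay of the coefficients dominates the growth of $\psi_j$. Up to exponentially small terms,
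$$s_n^\infty-s_{\rm b}=-6\int\beta\prod_i\frac{z_i^n}{1+\eta_iz_i}\,d\boldsymbol\omega .$$
Here $\beta$ is smooth. On $\mathcal T$ it is the symmetric trilinear form of $\mathcal B$, evaluated on the three vectors $(\psi,\lambda\psi)(\omega_i)$.

At a critical point of $\sum k_i$, the three group velocities $v=1/k'$ agree. Since
$$4v^2=4+2\mu-\omega^2-\mu(\mu+4)/\omega^2,$$
each velocity occurs for at most two values of $|\omega|$. The critical points are therefore the six permutations and negatives of $(\omega_*,\omega_*,-2\omega_*)$. They lie in the interior of $\mathcal T$ because $0<\mu<4/3$. They are nondegenerate, because $k''(\omega_*)=2k''(-2\omega_*)=-3\omega_*/4v^3$.

Stationary phase and Lemma 3 give the stated expansion, with $A_*$ a nonzero multiple of $\beta(\omega_*,\omega_*,-2\omega_*)$. The range of $\vartheta$ follows from $0<k(\omega_*)<\pi/2$ and $\omega(2k)<2\omega(k)$.

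To compute this value of $\beta$, polarize the identity $F+\dot\Psi=\mathcal B$ and apply it to the vectors $e^{-\epsilon j}(\psi_j,\lambda\psi_j)(\omega_i)$. No sum $k_1\pm k_2\pm k_3$ lies in $2\pi\mathbb Z$, since this would be a three-phonon resonance. The geometric sums in $\Psi$ therefore stay bounded as $\epsilon\to0$. As $\sum\lambda_i=0$, the term $\dot\Psi$ is $O(\epsilon)$. Hence $\beta$ is the Abel sum of the polarized $F$.

Summing the geometric series in (4) for $(g,\dot g)=(\psi,\lambda\psi)$ gives
$$C_j=-T\psi_j+\frac{\delta\eta}{1-\eta^2}(\psi_{j+1}-\psi_{j-1})=-T_L\psi_j+\delta\rho\,(S_j-\eta S_{j-1}).$$
The Abel sum of $\prod_i(S_j(\omega_i)+\eta_iS_{j-1}(\omega_i))$ over $j\ge1$ is $Q(\eta_1,\eta_2,\eta_3)/2\Delta$, where
$$Q=1+\eta_1\eta_2\eta_3+\sum_{\rm cyc}(\eta_1+\eta_2\eta_3)\cos k_1,\qquad\Delta=1-\sum\cos^2k_i+2\prod\cos k_i .$$
Both sides are affine in each $\eta_i$, so it suffices to check this for $\eta_i=-z_i^{\mp1}$, when the series is geometric. The absence of resonances gives $\Delta\ne0$. For $a=0$ we obtain
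$$\beta=\frac{b\delta}{6\Delta}\sum_{\rm cyc}\lambda_1\big[T_L\rho_1Q(-\eta_1,\eta_2,\eta_3)+\delta\rho_2\rho_3Q(\eta_1,-\eta_2,-\eta_3)\big],$$
where the cyclic permutations act on the $k_i$ as well.

This is a rational function of $\gamma$. Its expansion at $\gamma=0$ is
$$\beta=\frac{b\delta\gamma^2}{3\Delta}\Big[T\sum_i\lambda_i^3\sin^2k_i+(T+2\delta)\lambda_1\lambda_2\lambda_3\sum_{\rm cyc}(\cos k_1-\cos k_2\cos k_3)\Big]+O(\gamma^3).$$
Put $y=\omega_*^2\in(0,4/3)$ and $m=1+\mu/2=\sqrt{1+y^2}$. The bracket divided by $\lambda_1\lambda_2\lambda_3$ equals
$$15Ty\Big(m-\frac{5y}4\Big)+(T+2\delta)\Big(3(m-1)-3y+6my-\frac{21y^2}4\Big).$$
The first term is positive because $y<4/3$. Since $m\ge(3+4y)/5$, the last parenthesis is at least $3(m-1)+\frac9{20}y(\frac43-y)>0$. For $\delta>0$ the rational function is thus not identically zero, and it has finitely many zeros. ∎

The last source of asymmetry is the reservoir itself, for example a thermal wall. Here we treat only a harmonic interior. The result holds at any temperature and uses no property of the reservoirs.

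**Proposition 5.** *Let $\mu>4/3$. Suppose that a stationary process obeys the harmonic equations of motion at the sites $2,\dots,N-1$. Then*
$$|\langle p_n^3\rangle|\lesssim e^{-cd}\max_j\langle|q_j|^3+|p_j|^3\rangle,$$
*with constants depending only on $\mu$.*

*Proof.* We may assume that the right side is finite. For $\mu>4/3$, the sum $\sum\Omega_i$ is nonzero for all $k_1,k_2,k_3$, with no constraint on $\sum k_i$. Divide the mode expansion of $p_n^3$ on the infinite chain by $i\sum\Omega_i$. This gives a cubic form whose time derivative is $p_n^3$ and whose coefficients are $O(e^{-c\sum|j_i-n|})$.

Keep only its monomials supported in $\{2,\dots,N-1\}$. The time derivative of the truncated form has mean zero, by stationarity. It differs from $p_n^3$ by a cubic form whose coefficients have absolute sum $O(e^{-cd})$. ∎

## 5. Summary and Discussion

We have determined the leading odd part of the momentum distribution at low temperature. It is the Maxwellian multiplied by a third Hermite polynomial, with amplitude $s_n$.

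For $\mu>0$, the difference between the two kinds of asymmetry comes from parity in the wave numbers. The heat current adds an odd term to the phonon occupation. The cubic interaction vertex is also odd, so it produces a bulk value. The on-site vertex is even, so it produces only boundary layers. For $0<\mu<4/3$, frequency doubling at a boundary creates a propagating wave, and the layer acquires a $1/n$ tail. The value $\mu=1$ used in [8] lies in this range.

For $\mu=0$, the influence of an end decays as $n^{-2/3}$, and its repeated reflections build the profile $\Theta$ across the whole chain. This gives a precise meaning, in the present regime, to the suggestion in [8] that the FPU chain has no bulk.

Ueda and Takesue also asked whether the heat flux and the local temperature determine the deviation. At leading order they do not. Away from the ends these two quantities are $\delta e^{-\alpha}/\gamma$ and $T$, up to exponentially small terms, whereas $s_n$ varies with both position and size.

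The results have the following limits.

- The error in Theorem 1 is not uniform in $N$. We make no claim about $N\to\infty$ at fixed temperature, or about the numerical values at the temperatures used in [8].
- Theorem 2(ii) concerns the profile after smooth averaging over $n$.
- Assumption (1) excludes the Toda chain and the $\phi^4$ chain with purely harmonic interaction.
- Thermal walls are treated only for a harmonic interior with $\mu>4/3$.

Control of the expansion uniformly in $N$ is the main remaining problem.
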